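\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Sharp bounds for the growth of bilinear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $*$ be a bilinear map on $\R^d$, $d\ge2$, with nonnegative coefficients, and let $s$ be a positive vector. Let $g(n)$ be the largest entry of a vector obtained by combining $n$ copies of $s$, and suppose $\lambda=\lim g(n)^{1/n}>0$. Bui proved that $g(n)/\lambda^n$ lies between two powers of $n$ whose exponents depend on the coefficients. We prove
\[
\exp\bigl(-C(\log n)^{1-2/(d+1)}\bigr)\le g(n)/\lambda^n\le Cn^{2^{d-2}} .
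\]
The upper bound is attained for every $d$, and a refinement of it proves a conjecture of Bui. In the lower bound, the number $2/(d+1)$ is optimal up to a factor $1+o(1)$ as $d\to\infty$. In particular, Bui's conjecture $g(n)\ge c\lambda^n$ is false, and $g(n)$ need not have order $n^r\lambda^n$ for any $r$, even if all coefficients are positive.
\end{abstract}

\section{Introduction}

A \emph{system} consists of a bilinear map $(x*y)_k=\sum_{i,j}c^k_{ij}x_iy_j$ on $\R^d$, with all $c^k_{ij}\ge0$, and a vector $s\ge0$. An ordered rooted binary tree $T$, with $|T|$ leaves, has a value $v(T)\in\R^d$. The one-leaf tree $\bullet$ has value $s$, and the tree $S*S'$ with branches $S,S'$ has value $v(S)*v(S')$. Put
\[
g_k(n)=\max_{|T|=n}v_k(T),\qquad g(n)=\max_k g_k(n),\qquad \lambda=\limsup_{n\to\infty}g(n)^{1/n}.
\]
We always assume $\lambda>0$. We delete any coordinate that vanishes on every tree; there is none if $s>0$.

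The \emph{dependency graph} has edges $k\to i$ and $k\to j$ whenever $c^k_{ij}>0$. Its strongly connected components are called \emph{components}. Let $h\le d$ be the largest number of components met by a directed path. The letters $c,C$ denote positive constants that may depend on the system and may change from line to line, and $\log=\log_2$.

\subsection*{Previous results}

The problem was introduced by Rote \cite{Rote} to count minimal dominating sets in trees. Rosenfeld \cite{Ros} applied it to many other families of sets. For $s>0$, Bui showed that $\lambda$ is a limit \cite{B1}, and then \cite{B2,Bth} that
\begin{equation}\label{eq:old}
c\,n^{-r}\lambda^n\le g(n)\le C\,n^{r'}\lambda^n ,
\end{equation}
where $r,r'$ depend on the numerical values of the coefficients. To our knowledge, these are the best general bounds known. For $s\ge0$, an upper bound with a quasipolynomial factor is proved in \cite{B3}. The paper \cite{B2} poses three problems about \eqref{eq:old}.
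\begin{enumerate}
\item[(P1)] It conjectures that $g(n)\le Cn^{2^R}\lambda^n$, where $R$ is the length of the longest chain of components.
\item[(P2)] It conjectures that the factor $n^{-r}$ can be removed, that is, $g(n)\ge c\lambda^n$. (The conjecture is stated there component by component.)
\item[(P3)] It asks whether there is always an $r$ with $g(n)=\Theta(n^r\lambda^n)$.
\end{enumerate}
The analogue of (P3) is true for products from a finite set of nonnegative matrices \cite{Bjsr}. It is also true for $\mathbb N$-weighted tree automata of subexponential growth, when one maximizes over trees of size at most $n$; see \cite{GLN}, which builds on work of E.~Paul.

\subsection*{New results}

We improve both sides of \eqref{eq:old} and settle all three problems.

\begin{theorem}\label{thm:upper}
Let $r_1=0$ and $r_h=2^{h-2}$ for $h\ge2$. Every system with $s\ge0$ satisfies
\[
g(n)\le C\,n^{r_h}\lambda^n .
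\]
For every $d$ there is a system with $s>0$, $h=d$ and $g(n)=\Theta(n^{r_d}\lambda^n)$.
\end{theorem}

This proves (P1) with a smaller exponent than conjectured, whether length counts components or steps.

\begin{theorem}\label{thm:lower}
Every system with $s>0$ satisfies, for all $n\ge2$,
\[
g(n)\ge\lambda^n\exp\bigl(-C(\log n)^{1-2/(d+1)}\bigr).
\]
\end{theorem}

So every $r>0$ is admissible in \eqref{eq:old}. The next theorem shows that $r=0$ is not. Let $\nu(n)$ be the number of maximal blocks of ones in the binary expansion of $n$.

\begin{theorem}\label{thm:sharp}
For every $\eta>0$ and all sufficiently large $d$, there is a commutative system on $\R^d$, with all coefficients and all entries of $s$ strictly positive, such that $g(2^k)=\Theta(\lambda^{2^k})$ and
\[
g(n)\le C\lambda^n\exp\bigl(-c\,\nu(n)(\log n)^{-(2+\eta)/d}\bigr)\qquad(n\ge2).
\]
\end{theorem}

By the law of large numbers, $\nu(n)\ge\frac15\log n$ on a set of integers of density one. On that set,
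\[
g(n)\le C\lambda^n\exp\bigl(-c(\log n)^{1-(2+\eta)/d}\bigr).
\]
This disproves (P2). It also answers (P3) negatively, because the powers of two would force $r=0$. Finally, let $\alpha_d$ be the infimum of all $\alpha\ge0$ such that every system on $\R^d$ with $s>0$ satisfies $g(n)\ge\lambda^n\exp(-C(\log n)^\alpha)$ for $n\ge2$. Theorems \ref{thm:lower} and \ref{thm:sharp} give
\[
\alpha_d=1-\frac{2+o(1)}{d}.
\]
We do not determine $\alpha_d$ exactly. The systems of Theorem \ref{thm:sharp} have real data, and we leave open whether (P2) fails for integer data.

The only external results used are Brouwer's fixed point theorem, Kirszbraun's extension theorem and the existence of infinite de Bruijn words \cite{BH}. We reprove the facts from \cite{B1,B2} that we need.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:lower} we replace $s$ by $s/\lambda$, so that $\lambda=1$. Inequalities between vectors are coordinatewise. Vectors carry the Euclidean norm and matrices the operator norm.

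A \emph{subtree} $T_u$ consists of a node $u$ of $T$ and all its descendants. Taking a minimal subtree with at least $a$ leaves shows that
\begin{equation}\label{eq:subtree}
\text{if $|T|\ge a\ge2$, then $T$ has a subtree $S$ with $a\le|S|\le2a-2$.}
\end{equation}

A \emph{context} $P$ (a linear pattern in \cite{B1}) is a tree with one marked leaf $\square$, and $|P|$ counts its other leaves. Substituting a tree $T$ for $\square$ gives a tree $P[T]$. Substituting a context $P'$ gives a context $PP'$. Putting a variable vector at $\square$ defines a nonnegative matrix $M(P)$, and
\[
v(P[T])=M(P)v(T),\qquad M(PP')=M(P)M(P').
\]
Every context is a product of \emph{elementary} contexts, of the form $\square*S$ or $S*\square$. Every coordinate is positive on some tree. Hence $j$ is reachable from $i$ if and only if $M(P)_{ij}>0$ for some context $P$. In that case we fix such a context and call it $P_{ij}$.

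For a component $Z$, let $M_Z(P)$ be the $Z\times Z$ block of $M(P)$. A path cannot leave $Z$ and return, so $M_Z(PP')=M_Z(P)M_Z(P')$. A coordinate is \emph{below} $Z$ if it is reachable from $Z$ and is not in $Z$. We call $Z$ \emph{branching} if $c^k_{ij}>0$ for some $i,j,k\in Z$. The next lemma is essentially in \cite{B2}.

\begin{lemma}\label{lem:bounded}
Let $Z$ be a component.
\begin{enumerate}
\item[(i)] $\|M_Z(P)\|\le C$ for all contexts $P$.
\item[(ii)] If $Z$ is branching and $l$ is reachable from $Z$, then $v_l(T)\le C$ for all trees $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $M(P)_{ii}\le1$. Otherwise, for a tree $T$ with $v_i(T)>0$, the trees $P^t[T]$ would give $\lambda>1$. For $i,j\in Z$ it follows that $M(P)_{ij}M(P_{ji})_{ji}\le M(PP_{ji})_{ii}\le1$. This proves (i).

For (ii), let $c^k_{ij}>0$ with $i,j,k\in Z$. The context $P=\square*P_{jl}[T]$ satisfies $M(P)_{ki}\ge c^k_{ij}M(P_{jl})_{jl}\,v_l(T)$. Now apply (i).
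\end{proof}

Suppose $Z$ is not branching, and let $k\in Z$. The nonzero terms $c^k_{ij}x_iy_j$ fall into three disjoint classes: those with $i\in Z$, those with $j\in Z$, and those with both $i$ and $j$ below $Z$. Writing $v_Z$ for the restriction of $v$ to $Z$, we get
\[
v_Z(S*S')=M_Z(\square*S')v_Z(S)+M_Z(S*\square)v_Z(S')+b(S,S'),
\]
where $b(S,S')$ is bilinear in the coordinates of $v(S)$ and $v(S')$ below $Z$. By induction,
\begin{equation}\label{eq:unroll}
v_Z(T)=\sum_{u}M_Z(P_u)\,b_u .
\end{equation}
Here $u$ runs over all nodes, and $P_u$ is the context around $u$, so $T=P_u[T_u]$. We put $b_u=s_Z$ if $u$ is a leaf and $b_u=b(S,S')$ if $T_u=S*S'$.

\section{Proof of Theorem \ref{thm:upper}}

The \emph{height} of a component $Z$ is the largest number of components met by a path starting in $Z$. We prove by induction on the height $t$ that $|v_Z(T)|\le Cn^{r_t}$, where $n=|T|$.

If $Z$ is branching, this follows from Lemma \ref{lem:bounded}(ii). Suppose it is not. If $t=1$, then $c^k_{ij}=0$ for all $k\in Z$, so $v_Z(T)=0$ for $n\ge2$. If $t\ge2$, then \eqref{eq:unroll}, Lemma \ref{lem:bounded}(i) and the induction hypothesis give
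\[
|v_Z(T)|\le Cn+C\sum_{u\text{ internal}}\bigl(|T_{u'}|\,|T_{u''}|\bigr)^{r_{t-1}},
\]
where $u',u''$ are the children of $u$. For $t=2$ the sum equals $n-1$. For $t\ge3$ we use
\[
\sum_{u\text{ internal}}|T_{u'}|\,|T_{u''}|=\binom n2,
\]
which counts pairs of leaves by their lowest common ancestor. Since $r_{t-1}\ge1$, the previous sum is at most $\binom n2^{r_{t-1}}\le n^{r_t}$. This proves the bound.

Sharpness is shown by the example in \cite{B2}. Take $s=(1,\dots,1)$ and
\[
(x*y)_1=x_1y_1,\qquad (x*y)_2=x_1y_2+x_2y_1,\qquad (x*y)_{k+1}=x_ky_k\quad(2\le k<d).
\]
Then $g_1(n)=1$, $g_2(n)=n$, and $g_{k+1}(n)=\max_m g_k(m)g_k(n-m)$ for $k,n\ge2$. Hence $g_k(n)=\Theta(n^{r_k})$ and $\lambda=1$. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Let $s>0$. Choose a component $Z$ such that $\limsup g_k(n)^{1/n}=1$ holds for some $k\in Z$ but for no $k$ below $Z$. Discard the coordinates not reachable from $Z$. This does not change the values of the others.

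\subsection{The case where $Z$ is not branching}

In this case $g(n)\ge c$, as shown in \cite{B2}. We give a short proof.

There is $\theta\in(0,1)$ such that $g_j(n)\le C\theta^{2n}$ for all $j$ below $Z$. So there is a constant $K$ with $\|M_Z(E)\|\le K\theta^{2|E|}$ for all elementary contexts $E$. Also $|b_u|\le C\theta^{2|T_u|}$ in \eqref{eq:unroll}. Put $a(m)=\max_{|P|=m}\|M_Z(P)\|$ for $m\ge0$. This sequence is bounded. By \eqref{eq:unroll} and the choice of $Z$, it does not decay exponentially.

Fix $n\ge1$ and let $\beta=K\max_{0\le m<n}a(m)\theta^{n-m}$. Suppose $\beta<1$, and choose $\zeta\in[\theta,1)$ with $\zeta^n\ge\beta$. Every context of size at least $n$ begins with a factor $PE$, where $E$ is elementary and $|P|<n\le|PE|$. For this factor,
\[
\|M_Z(PE)\|\le Ka(|P|)\,\theta^{n-|P|}\,\theta^{|E|}\le\zeta^{n+|E|}\le\zeta^{|PE|}.
\]
Removing such factors repeatedly gives $a(m)=O(\zeta^m)$, a contradiction. So $\beta\ge1$.

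Since $a$ is bounded, there is therefore an $m<n$ with $n-m\le C$ and $a(m)\ge1/K$. Choose $P$ with $|P|=m$ and $i,j\in Z$ with $M(P)_{ij}\ge c$. As $a$ is not eventually zero, $Z$ contains an edge, so every vertex of $Z$ has an edge to a vertex of $Z$. Since $s>0$, induction on $t$ gives $g_l(t)>0$ for all $l\in Z$ and $t\ge1$. Hence $g(n)\ge M(P)_{ij}\,g_j(n-m)\ge c$, uniformly in $n$.

\subsection{The case where $Z$ is branching}

We start from a tree of large value that has too many leaves, and remove the excess one binary scale at a time. We need three facts.

\smallskip\noindent\emph{Pruning.} By Lemma \ref{lem:bounded}(ii) and $s>0$, there is $K\ge1$ with $v(T)\le Ks$ for all $T$. In particular $M(P)s=v(P[\bullet])\le Ks$, so $\|M(P)\|\le K'$ for a constant $K'$. To \emph{prune} a subtree is to replace it by a leaf. This loses at most a factor $K$:
\begin{equation}\label{eq:prune}
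v(P[\bullet])\ge K^{-1}v(P[S]).
\end{equation}

\noindent\emph{Gluing} \cite{B2}. For all $m,n\ge1$,
\begin{equation}\label{eq:glue}
g(m+n)\ge c\,g(m)g(n).
\end{equation}
Indeed, let $c^k_{ij}>0$ with $i,j,k\in Z$. Take trees $S,S'$ of sizes $m,n$ with $v_a(S)=g(m)$ and $v_b(S')=g(n)$. The tree $P_{ia}[S]*P_{jb}[S']$ has $k$th entry at least $c\,g(m)g(n)$, and it has between $m+n$ and $m+n+C$ leaves. Prune two-leaf subtrees until it has exactly $m+n$. In particular, $g(n)>0$ for all $n$.

\smallskip\noindent\emph{A starting tree.} Put $c_0=\frac14\min_is_i$. For every $n\ge2$ there are $T$ and $k$ with
\begin{equation}\label{eq:start}
n\le|T|\le2n-2,\qquad v_k(T)\ge2c_0 .
\end{equation}
Otherwise every tree $S$ in this size range has $v(S)\le s/2$, so $v(P[S])\le\frac12v(P[\bullet])$ for every $P$. Applying \eqref{eq:subtree} repeatedly gives $g(N)=O(2^{-N/(2n)})$, which contradicts $\lambda=1$.

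\smallskip
The next lemma shows that most scales are cheap. It uses a cap estimate of the kind familiar from the approximation of convex bodies by polytopes.

\begin{lemma}\label{lem:convex}
Let $H_0\subseteq H_1\subseteq\cdots$ be nonempty compact convex subsets of $\R^d$ with bounded union, and let $\delta_j=\max_{x\in H_{j+1}}\dist(x,H_j)$. Then $\sum_j\delta_j^{(d+1)/2}<\infty$.
\end{lemma}

\begin{proof}
Rescale so that all $\delta_j\le1$, and let $U$ be the closed unit ball. Suppose $\delta_j>0$. Let $x\in H_{j+1}$ attain the maximum, let $y$ be its nearest point in $H_j$, and put $e=(x-y)/\delta_j$. Then $H_j+U$ lies in the half-space $\{z:\langle z-y,e\rangle\le1\}$. The ball $x+U\subseteq H_{j+1}+U$ has a cap of height $\delta_j$ outside this half-space. The cap contains a cone of height $\delta_j$ over a $(d-1)$-dimensional ball of radius $\sqrt{\delta_j}$. Thus
\[
\operatorname{vol}(H_{j+1}+U)-\operatorname{vol}(H_j+U)\ge c\,\delta_j^{(d+1)/2}.
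\]
The volumes are bounded, so summing over $j$ proves the lemma.
\end{proof}

Apply the lemma to $H_j=\conv\{v(T):|T|\le2^j\}$, and put $\eta_j=4K'(\delta_j+\delta_{j+1})$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\sum_{0\le j<J}\eta_j\le CJ^{1-2/(d+1)}\qquad(J\ge1).
\end{equation}

Fix a target size $n$ and a coordinate $k$. Call $|T|-n$ the \emph{excess} of $T$. Suppose the excess lies in $[2^{j+2},2^{j+3})$. By \eqref{eq:subtree} we can write $T=P[S]$ with $2^{j+1}\le|S|\le2^{j+2}$. The vector $v(S)$ lies within $\delta_j+\delta_{j+1}$ of $H_j$. The linear function $x\mapsto(M(P)x)_k$ attains its maximum over $H_j$ at some $v(S')$ with $|S'|\le2^j$. Hence
\[
v_k(P[S'])\ge v_k(T)-\eta_j/4 .
\]
Replacing $S$ by $S'$ lowers the excess by at least $2^j$ and keeps it nonnegative. So at most four replacements take any excess in $[0,2^{j+3})$ into $[0,2^{j+2})$, and they decrease $v_k$ by at most $\eta_j$. Alternatively, we can use $S'=\bullet$ each time. By \eqref{eq:prune}, this achieves the same reduction and loses at most a factor $K^4$.

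Let $m_J=\min\{g(n):1\le n\le2^{J+2}\}>0$. We claim that there is a constant $c_1\in(0,1)$ such that
\begin{equation}\label{eq:round}
0\le I<J\ \text{ and }\ \sum_{I<j<J}\eta_j\le c_0\quad\Longrightarrow\quad m_J\ge c_1m_I .
\end{equation}
Since $g(1)\ge m_I$, it suffices to consider $2\le n\le2^{J+2}$. Take $T$ and $k$ from \eqref{eq:start}. The excess is less than $2^{J+2}$. Use the first kind of replacement for $j=J-1,\dots,I+1$; afterwards $v_k\ge c_0$. Then use the second kind for $j=I$. We obtain a tree with excess $e\in[0,2^{I+2})$ and $v_k\ge c_0K^{-4}$.

Finally, prune a subtree with between $e+2$ and $2e+2$ leaves, which exists by \eqref{eq:subtree}. The resulting tree has $n-n'$ leaves, where $1\le n'\le e+1\le2^{I+2}$. By \eqref{eq:glue},
\[
g(n)\ge c\,g(n-n')g(n')\ge c\,c_0K^{-5}m_I .
\]
This proves \eqref{eq:round}.

Given $J\ge1$, apply \eqref{eq:round} with the least admissible $I$. Then repeat from $I$, and continue until $0$ is reached. Every step except possibly the last has $\sum_{I\le j<J}\eta_j>c_0$, and these intervals of indices are disjoint. By \eqref{eq:holder} there are $O(J^{1-2/(d+1)})$ steps. Hence $m_J\ge m_0\exp(-CJ^{1-2/(d+1)})$. Taking $J=\lceil\log n\rceil$ proves Theorem \ref{thm:lower}. \qed

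\section{A criterion for small values of $g(n)/\lambda^n$}

We no longer normalize $\lambda$. The idea behind Theorem \ref{thm:sharp} is to penalize every product of two vectors with different directions. Perfect trees pay no penalty. If perfect trees of different heights have well-separated directions, then a tree with $n$ leaves must pay for the blocks in the binary expansion of $n$.

\begin{proposition}\label{prop:criterion}
Let $(*,s)$ be a system, and let $X\subset\R_{\ge0}^d\setminus\{0\}$ be a compact set containing $s$. Suppose $x*y=e^{\varphi(x,y)}\mu(x,y)$ for $x,y\in X$, where $\varphi$ is real-valued and $\mu:X^2\to X$ is Lipschitz. Put $f(x)=\mu(x,x)$ and $x_k=f^k(s)$. Assume the following.
\begin{enumerate}
\item[(a)] There is a bounded function $G:X\to\R$ such that
\[
\Phi(x,y)=G(x)+G(y)-G(\mu(x,y))-\varphi(x,y)
\]
satisfies $\Phi(x,x)=0$ and $\Phi(x,y)\ge c|x-y|^2$.
\item[(b)] There is $\kappa\in(1,\sqrt2)$ such that $\Lip(f^k)\le C\kappa^k$ for all $k$.
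\item[(c)] There is $\sigma>0$ such that $|x_k-x_l|\ge cH^{-\sigma}$ for all integers $0\le k<l\le H$.
\end{enumerate}
Then $g(2^k)=\Theta(\lambda^{2^k})$, and $g(n)\le C\lambda^n\exp(-c\,\nu(n)(\log n)^{-2\sigma})$ for $n\ge2$.
\end{proposition}

\begin{proof}
Let $T$ be a tree with $n\ge2$ leaves and root $o$. Assign a point $\xi_u\in X$ to each node $u$, by putting $s$ at the leaves and applying $\mu$ at the internal nodes. For an internal node $u$, let $\Phi_u$ be the value of $\Phi$ at the points of its two children, and let $e_u$ be the distance between these points. Induction on $T$ gives
\begin{equation}\label{eq:energy}
v(T)=\exp\Bigl(nG(s)-G(\xi_o)-\sum_u\Phi_u\Bigr)\,\xi_o .
\end{equation}
All $\Phi_u$ are nonnegative, and they vanish if $T$ is perfect. Thus $\lambda=e^{G(s)}$ and $g(2^k)=\Theta(\lambda^{2^k})$. Put $E=\sum_ue_u^2$ and $L=\lfloor\log n\rfloor+1$. By (a) and \eqref{eq:energy}, it remains to prove
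\begin{equation}\label{eq:goal}
E\ge c\,(\nu(n)-1)L^{-2\sigma}.
\end{equation}

\noindent\emph{Assigning levels.} By (b), the metric $\rho(x,y)=\sup_{k\ge0}\kappa^{-k}|f^k(x)-f^k(y)|$ satisfies
\[
|x-y|\le\rho(x,y)\le C|x-y|,\qquad \rho(f(x),f(y))\le\kappa\rho(x,y).
\]
We define an integer \emph{level} $\ell(u)$ from the leaves upwards, and write $A_u=\rho(\xi_u,x_{\ell(u)})$. Leaves have level $0$, so $A_u=0$ there. At an internal node $u$, name the children $u',u''$ so that $A_{u'}\le A_{u''}$, and put $\ell(u)=\ell(u')+1$. Then
\[
A_u\le\rho(\xi_u,f(\xi_{u'}))+\kappa A_{u'}\le Ce_u+\kappa A_{u'}.
\]
Fix $\theta$ with $\kappa^2/2<\theta<1$. We get
\[
A_u^2\le2\theta A_{u'}^2+Ce_u^2\le\theta(A_{u'}^2+A_{u''}^2)+Ce_u^2 .
\]
Summing over the internal nodes gives $(1-\theta)\sum_uA_u^2\le CE$. Since $|x_{\ell(u')}-x_{\ell(u'')}|\le A_{u'}+e_u+A_{u''}$, it follows that
\begin{equation}\label{eq:levels}
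\sum_{u\text{ internal}}|x_{\ell(u')}-x_{\ell(u'')}|^2\le CE .
\end{equation}

\noindent\emph{Counting defects.} Call an internal node $u$ a \emph{defect} if $\ell(u')\ne\ell(u'')$. We show that at least $(\nu(n)-1)/2$ defects have both children of level less than $2L$. Together with (c) and \eqref{eq:levels}, this proves \eqref{eq:goal}.

Suppose first that all levels are less than $2L$. The sum of $2^{\ell(u')}+2^{\ell(u'')}-2^{\ell(u)}$ over the internal nodes telescopes, and gives
\[
n=2^{\ell(o)}+\sum_{u\text{ defect}}\bigl(2^{\ell(u'')}-2^{\ell(u')}\bigr).
\]
Add the positive terms first, so that all partial sums are positive. Adding or subtracting a power of two increases $\nu$ by at most one. So $\nu(n)$ is at most one plus twice the number of defects, as required.

Otherwise, choose a node $u_0$ of level at least $2L$ whose proper descendants all have level less than $2L$. Then $\ell(u_0)=2L$. Put $u_{i+1}=u_i'$, so that $\ell(u_i)=2L-i$. For $0\le i<L$, consider the set consisting of $u_i$ and the nodes of the subtree at $u_i''$. These $L$ sets are disjoint. If the $i$th set had no defect, the subtree at $u_i''$ would be perfect, with $2^{2L-i-1}\ge2^L>n$ leaves. This is impossible. So there are at least $L\ge\nu(n)$ defects of the required kind.
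\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

We take a polynomial map with many well-separated orbits and slow it down with a long shift register. We then add a small penalty term. The parameters are chosen in the order $r,R,p,q,\varepsilon$.

Derivatives on a convex set are taken within its affine hull. The $C^2$ norm of a function is the largest of the sup norms of the function and its first two derivatives. We use the following fact twice. If $Y$ is compact and convex, and $\Theta\in C^2(Y^2)$ is symmetric and vanishes on the diagonal, then
\begin{equation}\label{eq:taylor}
|\Theta(x,y)|\le\|\Theta\|_{C^2}|x-y|^2 .
\end{equation}
To see this, put $m=(x+y)/2$ and $z=(x-y)/2$. The function $t\mapsto\Theta(m+tz,m-tz)$ is even and vanishes at $0$, so Taylor's theorem gives \eqref{eq:taylor}.

\subsection*{Step 1: a polynomial map of the simplex}

Let $r\ge2$, and let $\Delta\subset\R^r$ be the probability simplex. Let $\mathcal A$ be the set of vectors of $r$ positive integers with sum $R$, where $R$ is large enough that $N=|\mathcal A|=\binom{R-1}{r-1}\ge3$. Put
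\[
\delta=\frac1{2R+1},\qquad\Lambda=\frac{\sqrt r}{\delta},\qquad\psi_a(y)=\delta(2a+y)\quad(a\in\mathcal A).
\]
The sets $\psi_a(\Delta)$ lie in $\Delta'=\{y\in\Delta:\min_iy_i\ge2\delta\}$, and their mutual distances are at least $\delta$. As $R\to\infty$ we have $\log(2\Lambda)/\log N\to1/(r-1)$. So we can fix $r$ and then $R$ such that
\begin{equation}\label{eq:param}
2r\,\frac{\log(2\Lambda)}{\log N}<2+\eta .
\end{equation}

Define $\Psi=\psi_a^{-1}$ on each set $\psi_a(\Delta)$. Since $\Delta$ has diameter $\sqrt2$, this map has Lipschitz constant at most $\sqrt2/\delta$. By Kirszbraun's theorem, followed by nearest-point projection onto $\Delta$, it extends to a map $\Psi:\Delta\to\Delta$ with the same bound.

For a word $W$ over $\{1,\dots,r\}$, let $\overline W\in\Delta$ be its vector of letter frequencies. Define the Bernstein polynomial $F:\Delta\to\Delta$ by
\[
F(y)=\mathbb E\,\Psi(\overline W),
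\]
where $W$ consists of $2^p$ independent letters with law $y$. Since $\mathbb E|\overline W-y|^2\le2^{-p}$, we can fix $p\ge1$ so that $|F-\Psi|\le\delta$ on $\Delta$.

Letters with laws $y$ and $y'$ can be coupled to differ with probability $\frac12\|y-y'\|_1$. Under this coupling, $\mathbb E|\overline W-\overline{W'}|\le\sqrt{r/2}\,|y-y'|$. Hence $\Lip(F)\le\Lambda$.

\subsection*{Step 2: the bilinear map}

Let $q>p$. A vector $x$ will consist of $q$ \emph{cells} $x^{(0)},\dots,x^{(q-1)}$, indexed modulo $q$. For $0\le i<p$, the coordinates of cell $i$ are indexed by the words of length $2^i$ over $\{1,\dots,r\}$. For $p\le i<q$, cell $i$ has $r$ coordinates. The total dimension is
\[
d_q=r(q-p)+\sum_{i<p}r^{2^i}=rq+O(1)\qquad(q\to\infty).
\]
Let $\Delta_i$ be the probability simplex of cell $i$. Let $X=\prod_i\Delta_i$, and fix $\pi\in X$ with positive entries.

Write $\Sigma(y)$ for the sum of the entries of $y$. Define bilinear maps $B_i$ from cell $i$ to cell $i+1$ by
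\[
B_i(y,z)=\begin{cases}
\frac12(y\otimes z+z\otimes y),&0\le i<p-1,\\[2pt]
\sum_{V,W}y_Vz_W\,\Psi(\overline{VW}),&i=p-1,\\[2pt]
\frac12\bigl(\Sigma(z)y+\Sigma(y)z\bigr),&p\le i<q.
\end{cases}
\]
Each $B_i$ is symmetric, has nonnegative coefficients and maps $\Delta_i^2$ into $\Delta_{i+1}$. Put $\beta_i(y)=B_i(y,y)$ for $y\in\Delta_i$. Then $\beta_{p-1}\circ\cdots\circ\beta_0=F$, and $\beta_i$ is the identity of $\Delta$ for $p\le i<q$.

Let $\tau=2^{-q/p}$. Put $w_i=\tau^i$ for $0\le i<p$ and $w_i=0$ for $p\le i<q$. Define
\[
B(x,y)^{(i+1)}=B_i(x^{(i)},y^{(i)}),\qquad Q(x,y)=\Sigma(x)\Sigma(y)+\sum_iw_i\langle x^{(i)},y^{(i)}\rangle ,
\]
and
\[
x*y=B(x,y)+\varepsilon\,Q(x,y)\,\pi .
\]
For $\varepsilon>0$ this bilinear map is commutative and all its coefficients are positive. On $X^2$ we have $x*y=e^{\varepsilon\phi_\varepsilon(x,y)}\mu_\varepsilon(x,y)$, where
\[
\mu_\varepsilon=\frac{B+\varepsilon Q\pi}{1+\varepsilon Q}\in X,\qquad\phi_\varepsilon=\frac{\ln(1+\varepsilon Q)}{\varepsilon},\qquad\phi_0=Q .
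\]
These functions are jointly smooth in $(\varepsilon,x,y)\in[0,1]\times X^2$. Put $f_\varepsilon(x)=\mu_\varepsilon(x,x)$. We now check the hypotheses of Proposition \ref{prop:criterion} for every large $q$ and for $\varepsilon>0$ small in terms of $q$.

\subsection*{Step 3: hypothesis (b)}

Put $\kappa=(2\Lambda)^{1/q}$. For large $q$ we have $1<\kappa<\sqrt2$. Constants in this step may depend on $q$, but not on $k$ or $\varepsilon$.

Each cell of $f_0^k(x)$ is obtained from one cell of $x$ by applying $k$ consecutive maps $\beta_i$. Such a composition is $F^j$ for some $j\le k/q$, preceded and followed by fewer than $q$ of the maps $\beta_i$. Thus $\Lip(f_0^k)\le C\Lambda^{k/q}$. So there is $k_0$ with $\Lip(f_0^{k_0})<\kappa^{k_0}$. This inequality persists for small $\varepsilon$, because $f_\varepsilon^{k_0}\to f_0^{k_0}$ in $C^1(X)$ and $X$ is convex. Therefore $\Lip(f_\varepsilon^k)\le C\kappa^k$ for all $k$ and all small $\varepsilon\ge0$, which is (b).

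By the chain rule we also have
\begin{equation}\label{eq:second}
\|D^2f_\varepsilon^k\|\le C\sum_{j<k}\kappa^{k-1-j}\kappa^{2j}\le C\kappa^{2k}.
\end{equation}

\subsection*{Step 4: hypothesis (a)}

We use the usual escape-rate (Green) function of a homogeneous quadratic map. Define
\begin{align*}
G_\varepsilon(x)&=\sum_{k\ge0}2^{-k-1}\phi_\varepsilon\bigl(f_\varepsilon^k(x),f_\varepsilon^k(x)\bigr),\\
\Phi_\varepsilon(x,y)&=G_\varepsilon(x)+G_\varepsilon(y)-G_\varepsilon(\mu_\varepsilon(x,y))-\phi_\varepsilon(x,y).
\end{align*}
The function $\Phi_\varepsilon$ is symmetric. It vanishes on the diagonal, because $2G_\varepsilon(x)=\phi_\varepsilon(x,x)+G_\varepsilon(f_\varepsilon(x))$.

By (b) and \eqref{eq:second}, the $k$th term of the series has $C^2$ norm at most $C(\kappa^2/2)^k$, uniformly for small $\varepsilon$. Each term converges in $C^2$ as $\varepsilon\to0$. Hence $G_\varepsilon\to G_0$ and $\Phi_\varepsilon\to\Phi_0$ in $C^2$. We show below that for every large $q$ there is $c_q>0$ with
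\begin{equation}\label{eq:phi0}
\Phi_0(x,y)\ge c_q|x-y|^2 .
\end{equation}
Applying \eqref{eq:taylor} to $\Phi_\varepsilon-\Phi_0$ then gives $\Phi_\varepsilon(x,y)\ge\frac12c_q|x-y|^2$ for small $\varepsilon$. This is (a), with $\varphi=\varepsilon\phi_\varepsilon$ and $G=\varepsilon G_\varepsilon$.

To prove \eqref{eq:phi0}, note that $G_0(x)=q^2+\sum_i\gamma_i(x^{(i)})$, where
\[
\gamma_i(y)=\sum_{k\ge0}2^{-k-1}w_{i+k}\,|\beta_{i+k-1}\circ\cdots\circ\beta_i(y)|^2\qquad(y\in\Delta_i).
\]
Indices are taken modulo $q$, and an empty composition is the identity. These functions satisfy
\begin{equation}\label{eq:gamma}
2\gamma_i(y)=w_i|y|^2+\gamma_{i+1}(\beta_i(y)).
\end{equation}
In particular, $\gamma_i=2^{i-q}\gamma_0$ for $p\le i\le q$.

In the rest of this step, implied constants are independent of $q$. Note that $B_0,\dots,B_{p-1}$ and $F$ do not depend on $q$. We have
\[
\gamma_0=\sum_{j\ge0}2^{-jq}\,\chi\circ F^j,\qquad\text{where}\quad\chi=\sum_{i<p}2^{-i-1}\tau^i\,|\beta_{i-1}\circ\cdots\circ\beta_0|^2 .
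\]
Composition with $F$ is a bounded linear operator on $C^2(\Delta)$, and $\|\chi\|_{C^2}=O(1)$. So $\|\gamma_0\|_{C^2}=O(1)$ for large $q$. Since $\gamma_p=2^p\tau^p\gamma_0$, downward induction in \eqref{eq:gamma} gives
\begin{equation}\label{eq:gammasize}
\|\gamma_i\|_{C^2}=O(\tau^i)\qquad(0\le i\le p).
\end{equation}
By \eqref{eq:gamma} with $i=0$, the function $\gamma_0$ differs from $\frac12|y|^2$ by $O(\tau)$ in $C^2$. As $\tau\to0$ when $q\to\infty$, the Hessian of $\gamma_0$ is at least $\frac12$ times the identity for large $q$.

By \eqref{eq:gamma} again,
\[
\Phi_0(x,y)=\sum_i\Bigl(\frac{w_i}2|x^{(i)}-y^{(i)}|^2+\Theta_i(x^{(i)},y^{(i)})\Bigr),
\]
where
\[
\Theta_i(y,z)=\tfrac12\gamma_{i+1}(\beta_i(y))+\tfrac12\gamma_{i+1}(\beta_i(z))-\gamma_{i+1}(B_i(y,z)).
\]
For $i<p$, \eqref{eq:taylor} and \eqref{eq:gammasize} give $|\Theta_i(y,z)|\le O(\tau^{i+1})|y-z|^2$. So the $i$th summand is at least $\frac14\tau^i|x^{(i)}-y^{(i)}|^2$ for large $q$. For $p\le i<q$, the bound on the Hessian gives
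\[
\Theta_i(y,z)=2^{i+1-q}\Bigl(\tfrac12\gamma_0(y)+\tfrac12\gamma_0(z)-\gamma_0\bigl(\tfrac{y+z}2\bigr)\Bigr)\ge2^{i-3-q}|y-z|^2 .
\]
This proves \eqref{eq:phi0}.

\subsection*{Step 5: the starting vector and hypothesis (c)}

A de Bruijn word of order $j$ over $\mathcal A$ is a word of length $N^j+j-1$ that contains each word of length $j$ exactly once. For $N\ge3$, each such word is a prefix of a de Bruijn word of order $j+1$ \cite{BH}. So there is an infinite word $a_1a_2\cdots$ over $\mathcal A$ such that, for every $j$, its factors of length $j$ starting at positions $1,\dots,N^j$ are distinct. Choose $a_{1-q},\dots,a_0$ arbitrarily. By a shadowing argument, we find an orbit whose cell $0$ follows this word.

For $\omega=(u_{1-q},\dots,u_0)\in\Delta^q$, define $z_0\in X$ by
\[
z_0^{(i)}=\beta_{i-1}\circ\cdots\circ\beta_0(u_{-i})\qquad(0\le i<q).
\]
For $k\ge1$ put $z_k=f_\varepsilon^k(z_0)$ and $u_k=z_k^{(0)}$.

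If $k\ge0$, cell $0$ of $f_0^q(z_k)$ is $F(u_k)$. If $-q<k<0$, cell $0$ of $f_0^{q+k}(z_0)$ is $F(u_k)$. Take $\varepsilon$ so small that $|f_\varepsilon^j-f_0^j|\le\delta$ on $X$ for all $j\le q$. Then $|u_{k+q}-F(u_k)|\le\delta$ for every $k>-q$. So the vector
\[
e_k(\omega)=u_{k+q}-\Psi(u_k)
\]
has norm at most $2\delta$. It has coordinate sum zero and depends continuously on $\omega$.

It follows that $\Gamma_k(y)=\psi_{a_k}(y-e_k(\omega))$ maps $\Delta'$ into $\psi_{a_k}(\Delta)\subseteq\Delta'$, and contracts distances by the factor $\delta$. Fix $y_0\in\Delta'$. The limits
\[
\tilde u_k(\omega)=\lim_{j\to\infty}\Gamma_k\circ\Gamma_{k+q}\circ\cdots\circ\Gamma_{k+jq}(y_0)\qquad(k>-q)
\]
exist uniformly in $\omega$, so they are continuous. They satisfy $\tilde u_k=\Gamma_k(\tilde u_{k+q})$. Hence
\[
\tilde u_k\in\psi_{a_k}(\Delta),\qquad\tilde u_{k+q}=\Psi(\tilde u_k)+e_k(\omega).
\]
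By Brouwer's theorem, the map $\omega\mapsto(\tilde u_{1-q},\dots,\tilde u_0)$ of $\Delta^q$ has a fixed point. For this $\omega$, the sequences $(u_k)$ and $(\tilde u_k)$ have the same first $q$ terms and obey the same recurrence. So they coincide, and $u_k\in\psi_{a_k}(\Delta)$ for all $k$.

Let $s=z_1$. Its entries are positive, because $\varepsilon$, $Q(z_0,z_0)$ and $\pi$ are positive. The orbit in Proposition \ref{prop:criterion} is $x_k=z_{k+1}$.

Let $0\le k<l\le H$, and choose $j$ with $N^{j-1}\le H<N^j$. There is $i$ with $0\le i<j$ and $a_{k+1+i}\ne a_{l+1+i}$. The sets $\psi_a(\Delta)$ are $\delta$-separated, so (b) gives
\[
\delta\le|f_\varepsilon^i(x_k)-f_\varepsilon^i(x_l)|\le C\kappa^{j-1}|x_k-x_l|\le CH^\sigma|x_k-x_l|,
\qquad\text{where}\quad\sigma=\frac{\log\kappa}{\log N}=\frac{\log(2\Lambda)}{q\log N}.
\]
This is (c).

\subsection*{Step 6: the dimension}

Given a large $d$, take the largest $q$ with $d_q\le d$. Then $d/q\to r$ as $d\to\infty$. So \eqref{eq:param} gives $2\sigma\le(2+\eta)/d$ for large $d$. Proposition \ref{prop:criterion} now gives the estimates of Theorem \ref{thm:sharp} for a system of dimension $d_q$.

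To reach dimension exactly $d$, let $V:\R^{d_q}\to\R^d$ split the last coordinate into $d-d_q+1$ equal parts. Let $V':\R^d\to\R^{d_q}$ add up the last $d-d_q+1$ coordinates, so that $V'V$ is the identity. Consider the system with map $(x,y)\mapsto V(V'x*V'y)$ and starting vector $Vs$. It is commutative, all its data are positive, and its value on a tree $T$ is $Vv(T)$. So $g(n)$ changes by at most a constant factor. \qed

\end{document}
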